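\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,titlesec}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\titleformat{\section}[hang]{\scshape\large\bfseries\filcenter}{\S\thesection}{4pt}{}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vp}{\varpi}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\arank}{arank}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\begin{center}\Large\bfseries\scshape Polynomial Bounds for Biased Multilinear Forms to an Arbitrary Modulus\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
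\end{center}

\begin{abstract}
Let $\alpha:\Z^{d_1}\times\dots\times\Z^{d_k}\to\Q/\Z$ be a multilinear map of bias $c$. We prove that $\alpha=\sum_i\beta_i\gamma_i/N_i$, where $\beta_i$ and $\gamma_i$ are integer multilinear forms in complementary sets of variables and $\prod_iN_i\le c^{-C}$, with $C$ depending only on $k$. Apart from the value of $C$, this is best possible. Thus the linear equivalence of partition rank and analytic rank, recently proved over finite fields by Chen and Ye, holds uniformly over all moduli. It also holds over every non-archimedean local field. For multilinear maps on arbitrary finite abelian groups, where the factors are required to be defined on the groups themselves, we obtain the bound $\exp(C\log^2c^{-1})$ in the structure theorem of Eberhard.
\end{abstract}

\section{Introduction}

Fix an integer $k\ge2$. Given abelian groups $G_1,\dots,G_k$ and a set $I\subseteq[k]$, put $G_I=\prod_{i\in I}G_i$. A map from $G_I$ to an abelian group is \textit{multilinear} if it is a homomorphism in each variable. When the groups are finite, the \textit{bias} of a multilinear map $\alpha:G_{[k]}\to\Q/\Z$ is
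\[\bias\alpha=\E_{x\in G_{[k]}}\,e^{2\pi i\alpha(x)}=\mathbb{P}_{x\in G_{[k-1]}}\big(\alpha(x,\cdot)\equiv0\big).\]
If $G_i=\Z^{d_i}$, then $\alpha$ is periodic and we average over a period. The bias is the quantity that Weyl differencing produces from a complete exponential sum of degree $k$, and one would like to know exactly when it is large.

There is a simple source of bias. Suppose that
\begin{equation}\label{eq:dec}
\alpha(x)=\sum_{i=1}^R\frac{\beta_i(x_{I_i})\,\gamma_i(x_{[k]\setminus I_i})}{N_i},\qquad\emptyset\ne I_i\subseteq[k-1],
\end{equation}
where $\beta_i$ and $\gamma_i$ are multilinear maps with values in $\Z/N_i\Z$. Choosing the variables one at a time, we see that all $\beta_i$ vanish with probability at least $(N_1\cdots N_R)^{-1}$. Hence $\bias\alpha\ge(N_1\cdots N_R)^{-1}$.

For vector spaces over $\mathbb{F}_p$, all $N_i$ equal $p$. The least possible $R$ is then the \textit{partition rank} of Naslund~\cite{Naslund}, and $\log_p(1/\bias\alpha)$ is the \textit{analytic rank} of Gowers and Wolf~\cite{GW}. Both notions make sense over any finite field. That the first is bounded in terms of the second follows from work of Green and Tao~\cite{GT}, Kaufman and Lovett~\cite{KL}, and Bhowmick and Lovett~\cite{BL}. Janzer~\cite{Janzer} and Mili\'cevi\'c~\cite{MilRank} found polynomial bounds. Cohen and Moshkovitz~\cite{CM} proved a linear bound over large fields, and Moshkovitz and Zhu~\cite{MZ} came within a logarithm of it over all finite fields. Mili\'cevi\'c~\cite{MilLow} then showed that a dense multilinear variety contains a subvariety of optimal codimension, and Chen and Ye used this to settle the problem.

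\begin{theorem}[Chen and Ye~\cite{CY}]\label{thm:CY}
The partition rank of a $k$-linear form over a finite field is at most $C$ times its analytic rank, where $C=C(k)$.
\end{theorem}

Much less is known outside vector spaces, although general moduli are the natural setting for exponential sums, and higher order Fourier analysis is now being developed in all finite abelian groups~\cite{MilGen}. Eberhard~\cite{Eb} deduced from the prime field case that every multilinear map of bias $c$ on finite abelian groups has a decomposition~\eqref{eq:dec} with $N_1\cdots N_R$ bounded in terms of $c$ and $k$. The difficulty in getting good bounds lies in the high prime powers. If we remove the $p$-adic digits of $\alpha$ one after another using Theorem~\ref{thm:CY}, then each digit may multiply the rank of what remains by a constant. Our main result shows that no such loss occurs.

\begin{theorem}[Polynomial bounds for all moduli]\label{thm:main}
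There is a constant $C=C(k)$ such that every multilinear map $\alpha:\Z^{d_1}\times\dots\times\Z^{d_k}\to\Q/\Z$ of bias $c$ has a decomposition~\eqref{eq:dec} with
\[N_1\cdots N_R\le c^{-C}.\]
\end{theorem}

The bound does not depend on the dimensions or on the denominator of $\alpha$. As we saw above, every decomposition has $N_1\cdots N_R\ge c^{-1}$.

Each finite abelian group is a quotient of some $\Z^d$, so Theorem~\ref{thm:main} applies to all of them, but the factors that it provides need not descend to the quotients. We can make them descend at a moderate cost.

\begin{theorem}\label{thm:groups}
There is a constant $C=C(k)$ with the following property. Let $G_1,\dots,G_k$ be finite abelian groups and let $\alpha:G_{[k]}\to\Q/\Z$ be multilinear, with bias $e^{-L}$. Then $\alpha$ has a decomposition~\eqref{eq:dec} on $G_{[k]}$ with $\log(N_1\cdots N_R)\le CL^2$. If $G_i=(\Z/N\Z)^{d_i}$ for some $N$, the bound improves to $CL\log(2+L)$.
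\end{theorem}

We have not been able to prove the bound $CL$ in Theorem~\ref{thm:groups}. For some purposes descent is unnecessary, as in the next two results.

\begin{corollary}\label{cor:bil}
Let $\Phi:G_1\times G_2\to H$ be a bilinear map of finite abelian groups that vanishes with probability $c$. Then there are subgroups $U_i\le G_i$ of index at most $c^{-C}$ such that $\Phi(U_1\times U_2)$ generates a group of order at most $c^{-C}$. Here $C$ is an absolute constant.
\end{corollary}

Applied to the commutator map, this gives polynomial bounds in Neumann's theorem on the commuting probability~\cite{Neumann} for all finite nilpotent groups of class two.

\begin{corollary}\label{cor:poly}
Let $P:\Z^n\to\Q/\Z$ be a polynomial map of degree at most $k$ with $|\E\,e^{2\pi iP}|\ge c$. Then
\[k!\,P=Q+\sum_{i}f_ig_i/N_i,\qquad\prod_iN_i\le c^{-C(k)},\]
where $\deg Q<k$ and $f_i,g_i$ are integer forms of positive degrees adding up to $k$. If $NP=0$ for some $N$ coprime to $k!$, the factor $k!$ may be omitted.
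\end{corollary}

All these results come from a local statement. Let $\K$ be a non-archimedean local field with ring of integers $\OO$, uniformizer $\vp$ and residue field of size $q$, and normalize $|\vp|=q^{-1}$. Give $X_i=\OO^{d_i}$ its Haar probability measure. A multilinear form $\alpha:\K^{d_1}\times\dots\times\K^{d_k}\to\K$ is \textit{integral} if its coefficients lie in $\OO$. Define
\[\arank\alpha=-\log_q\mathbb{P}_{x\in X_{[k-1]}}\big(\alpha(x,\cdot)\text{ is integral}\big).\]
A \textit{term of weight} $m\ge0$ is a form $\vp^{-m}\beta(x_I)\gamma(x_{[k]\setminus I})$, where $\emptyset\ne I\subseteq[k-1]$ and $\beta,\gamma$ are integral. The \textit{total weight} of a sum of terms is the sum of their weights.

\begin{theorem}\label{thm:local}
There is a constant $C=C(k)$, independent of $\K$, such that every $k$-linear form $\alpha$ over $\K$ is the sum of an integral form and of terms of total weight at most $C\arank\alpha$.
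\end{theorem}

Theorem~\ref{thm:main} corresponds to $\K=\Q_p$. Theorem~\ref{thm:CY} is also a special case. Indeed, given a form $\alpha$ over $\mathbb{F}_q$, apply Theorem~\ref{thm:local} to $t^{-1}\alpha$ over $\mathbb{F}_q((t))$ and compare the coefficients of $t^{-1}$. A term of weight $m$ contributes $m$ products.

The proof is self-contained, but it owes much to earlier work. The random slice and the directional convolutions in Proposition~\ref{prop:reg} are taken from~\cite{MilLow}. The idea of decomposing a form by differentiating a rational projection is due to Cohen and Moshkovitz~\cite{CM}, and its approximate, iterated version to Moshkovitz and Zhu~\cite{MZSchur}. The elimination of one variable at a time by interpolation (Lemma~\ref{lem:elim}) follows Chen and Ye~\cite{CY}.

The new feature is that a system of congruences has two sizes, the number of congruences and the logarithm of the index of the solution set. These agree over a field, but are far apart in general. Bias controls the second, while elimination pays for the first. We overcome this in three steps. First, we find a subvariety on which the number of congruences at each $\vp$-adic level is bounded by a single summable sequence (Proposition~\ref{prop:reg}). Second, we replace the counting of roots of minors by an inequality for lengths of modules (Lemma~\ref{lem:toep}). Third, we descend through the levels, stopping only at those where few congruences are active, so that the losses decay instead of accumulating (Lemma~\ref{lem:gain}).

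\section{Preliminaries}

Constants implied by $O(\cdot)$ depend only on $k$. All forms are multilinear and defined over $\K$. The \textit{depth} of a form $\alpha$ is the least integer $m\ge0$ for which $\vp^m\alpha$ is integral.

For a matrix $B$ over $\K$ with $d$ columns, let $\mathcal R(B)$ be the lattice generated by $\OO^d$ and the rows of $B$. Its dual lattice is $\mathcal N(B)=\{y\in\OO^d:By\text{ is integral}\}$. By the Smith normal form, both $\mathcal R(B)/\OO^d$ and $\OO^d/\mathcal N(B)$ are isomorphic to $\bigoplus_{i=1}^g\OO/\vp^{\sigma_i}\OO$ for some $\sigma_i\ge1$. Put
\[\rk B=g,\qquad\len B=\sigma_1+\dots+\sigma_g=\sum_{s\ge0}\rk(\vp^sB).\]
Thus $\mathcal R(B)$ has volume $q^{\len B}$. Some minor of $B$ of size $\rk B$ has absolute value $q^{\len B}$, and no minor is larger (the empty minor is $1$). If $\mathcal R(B)\subseteq\mathcal R(B')+\mathcal R(B'')$, then $\rk(\vp^sB)\le\rk(\vp^sB')+\rk(\vp^sB'')$ for all $s\ge0$, and hence $\len B\le\len B'+\len B''$.

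A \textit{variety} in $\ell\le k$ variables is a set
\[V=\{x\in X_{[\ell]}:\beta(x_I)\in\OO\text{ for all }\beta\in\Gamma\},\]
where $\Gamma$ is a finite set of forms, each with its own non-empty \textit{support} $I\subseteq[\ell]$. It has depth at most $m$ if these forms can be chosen to have depth at most $m$. Let $B_i(x)$ be the matrix whose rows are the linear forms $\beta(x_{I\setminus\{i\}},\cdot)$, for those $\beta\in\Gamma$ with $i\in I$. For $x\in V$, the lattice $\mathcal N(B_i(x))$ is the \textit{line} of $V$ through $x$ in direction $i$, that is, the set of values that can replace $x_i$ without leaving $V$. The \textit{profile} and the \textit{size} of $V$ are
\[\rho_V(s)=\max_{x\in V,\ i\in[\ell]}\rk(\vp^sB_i(x)),\qquad\|V\|=\sum_{s\ge0}\rho_V(s).\]
The profile is non-increasing, and we call $\rho_V(0)$ the \textit{width} of $V$. Every line of $V$ has measure at least $q^{-\|V\|}$.

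We have $\rho_{V\cap W}\le\rho_V+\rho_W$. Passing to a non-empty slice, by fixing some variables, increases neither the profile nor the depth. Write $a+ux=(a_i+u_ix_i)_{i\in[\ell]}$. For $a\in V$, put
\[V^a=\{x\in X_{[\ell]}:a+ux\in V\text{ for all }u\in\OO^\ell\}.\]
By multilinearity, $x\in V^a$ if and only if $(x_J,a_{[\ell]\setminus J})\in V$ for all $J\subseteq[\ell]$. So $V^a$ is a subvariety of $V$ of no greater depth, and $\rho_{V^a}\le2^\ell\rho_V$.

The first lemma is a version of the directional convolution lemma of~\cite{MilLow}.

\begin{lemma}\label{lem:conv}
Let $W$ be a variety in $\ell$ variables whose lines have measure at least $\theta$. Let $F:W\to[0,\infty)$ be measurable. Suppose that $F(x)\le F(x')+F(x'')$ whenever $x,x',x''\in W$ agree outside some coordinate $i$ and $x_i=x_i'-x_i''$. If the set $\{F>t\}$ has measure less than $(\theta/2)^\ell$, then $F\le2^\ell t$ on $W$.
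\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Call $y\in X_\ell$ bad if the slice of $\{F>t\}$ at $y$ has measure at least $(\theta/2)^{\ell-1}$. The bad elements have measure less than $\theta/2$. Given $x\in W$, we can therefore find $y$ on the line through $x$ in direction $\ell$ such that neither $y$ nor $y+x_\ell$ is bad. Now apply the inductive hypothesis to the slices of $W$ at $y$ and at $y+x_\ell$.
\end{proof}

\begin{lemma}\label{lem:log}
Let $f\in\K[u_1,\dots,u_\ell]$ have degree at most $g$ in each variable, and let $f(0)\ne0$. Then $\E_{u\in\OO^\ell}\log_q|f(u)|\ge\log_q|f(0)|-\ell g$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $\ell=1$. Write $f(u)=f(0)\prod_\theta(1-u/\theta)$ over an algebraic closure. If $|\theta|>1$, then $|1-u/\theta|=1$. Otherwise $|1-u/\theta|\ge|u-\theta|$. For each integer $j\ge0$, the elements $u$ with $|u-\theta|<q^{-j}$ lie in one class modulo $\vp^{j+1}$. Hence $\E\log_q|u-\theta|\ge-\sum_{j\ge0}q^{-j-1}\ge-1$.
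\end{proof}

Given $\ell\ge0$ and a matrix $\Lambda(t)$ of power series over $\K$, let $\Lambda^\sharp$ be the matrix over $\K$ of the map $y(t)\mapsto\Lambda(t)y(t)$ modulo $t^{\ell+1}$. It is block triangular, its blocks are the first $\ell+1$ coefficients of $\Lambda$, and $(\Lambda\Lambda')^\sharp=\Lambda^\sharp\Lambda'^\sharp$.

\begin{lemma}\label{lem:toep}
Let $\Lambda(t)$ be a matrix of polynomials of degree at most $\ell$, and let $n\ge1$. Let $\Omega\subseteq\OO$ consist of $(\ell+1)n+\ell$ elements that are distinct modulo $\vp$. If $\len\Lambda(\xi)\le L$ for all $\xi\in\Omega$, then $\len\Lambda^\sharp\le(\ell+1)L+\ell L/n$.
\end{lemma}

\begin{proof}
Let $E_D$ be the module of all vectors $\Lambda(t)y(t)$, with coefficients reduced to $\K/\OO$, where $y(t)$ is integral and has degree less than $D$. For $D>\ell$, reduction modulo $t^{\ell+1}$ maps $E_D$ onto a module of length $\len\Lambda^\sharp$, and it kills the submodule $t^{\ell+1}E_{D-\ell-1}$. Hence $E_{(\ell+1)n}$ has length at least $n\len\Lambda^\sharp$.

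The elements of $E_{(\ell+1)n}$ have degree less than $|\Omega|$. The Vandermonde matrix of $\Omega$ is invertible over $\OO$, so they are determined by their values on $\Omega$. The value at $\xi$ lies in a module of length $\len\Lambda(\xi)$. Therefore $n\len\Lambda^\sharp\le|\Omega|L$.
\end{proof}

Next we recall the projection used in~\cite{CM,MZSchur,CY}. Consider forms in variables $x_1,\dots,x_\ell,y$ whose supports contain $y$. As above, regard them as the rows of a matrix $B(x)$ acting on $y$. Suppose that a $g\times g$ submatrix $A(x)$ is invertible at $x=a$. After reordering the coordinates of $y$, its rows extend to a submatrix $(A(x)\ A'(x))$ of $B(x)$. Put
\[Q=\begin{pmatrix}A&A'\\0&I\end{pmatrix},\qquad P=Q^{-1}\begin{pmatrix}0&0\\0&I\end{pmatrix}=\begin{pmatrix}0&-A^{-1}A'\\0&I\end{pmatrix}.\]
We expand $P(a+ux)$ as a formal power series in $u$. For $J\subseteq[\ell]$ and $i\in[g]$, let $D_{J,i}(x_J,y)$ be the coefficient of $\prod_{j\in J}u_j$ in the $i$th coordinate of $y-P(a+ux)y$. It is a multilinear form. Given a form $\alpha(x_{[\ell]},y,z)$, where $z$ is a non-empty list of further variables, let $\alpha^\flat$ be the coefficient of $u_1\cdots u_\ell$ in $\alpha(a+ux,P(a+ux)y,z)$. Then
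\begin{equation}\label{eq:taylor}
\alpha=\alpha^\flat+\sum_{J\subseteq[\ell]}\sum_{i\in[g]}D_{J,i}(x_J,y)\,\alpha(a_J,x_{[\ell]\setminus J},e_i,z),
\end{equation}
where $e_i$ is the $i$th standard basis vector.

Finally, we need a subadditive substitute for the analytic rank. For a linear form $\alpha$, put $\ind\alpha=0$ if $\alpha$ is integral and $\ind\alpha=\infty$ otherwise. For a form in at least two variables, the first of which ranges over $Y=\OO^d$, put
\[\ind\alpha=\min_M\Big(\log_q[Y:M]+\sup_{y\in M}\ind\alpha(y,\cdot)\Big),\]
where $M$ runs over the submodules of finite index in $Y$. By intersecting submodules, we get $\ind(\alpha\pm\beta)\le\ind\alpha+\ind\beta$.

\begin{lemma}\label{lem:ar}
Let $\alpha$ be a $k$-linear form.
\begin{enumerate}[(a)]
\item We have $\arank\alpha\le\ind\alpha$.
\item If $\alpha$ is not integral, then $\arank\alpha\ge c_k$, where $c_k>0$ depends only on $k$.
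\item Suppose that $\alpha(x,\cdot)$ is integral for all $x$ in a variety $W\subseteq X_{[k-1]}$ of width at most $\rho$. If $\tau$ is a sum of $R$ terms and $\alpha-\tau$ has depth at most $m$, then $\arank(\alpha-\tau)\le km(\rho+R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by choosing the variables one at a time.

For (b), rescale $\alpha$ so that it is integral and non-zero modulo $\vp$. This shows that the original $\alpha(x,\cdot)$ is non-integral with probability at least $(1-1/q)^{k-1}$. So $q^{-\arank\alpha}\le\min(1-2^{1-k},k/q)$, which suffices.

For (c), we may take $m$ to be an integer. Let $Z\subseteq W$ be the set on which the $R$ factors of $\tau$ not involving $x_k$ vanish. Suppose that $(x_1,\dots,x_{i-1},0,\dots,0)\in Z$. The values of $x_i$ that keep this point in $Z$ form a submodule of $X_i$, and the quotient is generated by $\rho+R$ elements. So these values occupy a proportion at least $q^{-m(\rho+R)}$ of the classes modulo $\vp^m$. Hence $Z+\vp^mX_{[k-1]}$ has measure at least $q^{-km(\rho+R)}$, and $(\alpha-\tau)(x,\cdot)$ is integral on this set.
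\end{proof}

\section{Proof of Theorem~\ref{thm:local}}

We begin by finding a subvariety of small size inside a dense variety. It is essential that, in the definition of $\|W\|$, the maximum over the points of $W$ is taken separately at each level.

\begin{proposition}\label{prop:reg}
Let $V$ be a variety of depth at most $m$ and measure at least $q^{-r}$, where $r\ge1$. Then $V$ contains a variety $W$ of depth at most $m$ with $\|W\|=O(r)$.
\end{proposition}

\begin{proof}
We use induction on the number $\ell$ of variables, the case $\ell=0$ being trivial. For each $i\in[\ell]$, we shall find a variety $U_i$ of depth at most $m$, in the variables other than $x_i$, such that
\begin{equation}\label{eq:Ui}
\|U_i\|=O(r),\qquad\sum_{s\ge0}\max_{x\in U_i}\rk(\vp^sB_i(x))=O(r).
\end{equation}
We may then take $W=V\cap\bigcap_i(U_i\times X_i)$. Indeed, a line of $W$ in direction $i$ is the intersection of $\mathcal N(B_i(x))$, for some $x\in U_i$, with lines of the varieties $U_j$, $j\ne i$. By symmetry it is enough to treat $i=\ell$. Write $B=B_\ell$.

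\textit{Step 1: bounding the length.} Let $t\ge1$, pick $y\in X_\ell$ at random, and consider the slice $V_y\subseteq X_{[\ell-1]}$. With probability at least $q^{-r}/2$, it has measure at least $q^{-r}/2$. The set $S_y=\{x\in V_y:\len B(x)>t\}$ has expected measure at most $q^{-t}$. By Markov's inequality, there is $y$ for which $V_y$ has measure at least $q^{-r-1}$ and $S_y$ has measure at most $q^{r+2-t}$.

By induction, $V_y$ contains a variety $U$ of depth at most $m$ with $\|U\|=O(r)$, and this bound does not depend on $t$. So for a suitable $t=O(r)$ we have $q^{r+2-t}<(q^{-\|U\|}/2)^{\ell-1}$. Lemma~\ref{lem:conv} applies to $F=\len B$, since each row of $B$ is either linear or constant in any given variable. We obtain $\len B(x)\le h$ for all $x\in U$, where $h=2^\ell t=O(r)$.

\textit{Step 2: making the profile uniform.} In this step $s$ runs over $1,2,4,\dots$. Put $L_s(x)=\len(\vp^sB(x))$, and choose $a\in U$ to maximize $\sum_s\sqrt s\,L_s(a)$. This sum takes only finitely many values on $U$. We claim that $U_\ell=U^a$ satisfies~\eqref{eq:Ui}. The first bound is clear.

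Fix $x\in U^a$, and let $\Delta_s=\E_uL_s(a+ux)-L_s(a)$, where $u\in\OO^{\ell-1}$. By the choice of $a$, we have $\sum_s\sqrt s\,\Delta_s\le0$. On the other hand, $q^{L_s(a)}$ is the absolute value of a minor of $\vp^sB(a)$ of size $\rk(\vp^sB(a))\le h/s$. Applying Lemma~\ref{lem:log} to the same minor of $\vp^sB(a+ux)$ gives $\Delta_s\ge-\ell h/s$. As $\sum_ss^{-1/2}<4$, these two facts imply that
\[-\ell h/s\le\Delta_s\le4\ell h/\sqrt s.\]
At every point we have $s\rk(\vp^{2s}B)\le L_s-L_{2s}$. Therefore
\[s\,\E_u\rk\big(\vp^{2s}B(a+ux)\big)\le L_s(a)-L_{2s}(a)+5\ell h/\sqrt s.\]

For any $u$, each row of $B(x)$ is an alternating sum of rows of the matrices $B(a+(u+\omega)x)$, $\omega\in\{0,1\}^{\ell-1}$. When $u$ is uniformly distributed, so is each $u+\omega$. By subadditivity,
\[s\rk\big(\vp^{2s}B(x)\big)\le2^\ell\big(L_s(a)-L_{2s}(a)+5\ell h/\sqrt s\big).\]
The right-hand side does not depend on $x$, and its sum over $s=1,2,4,\dots$ is $O(h)$. The summands in~\eqref{eq:Ui} are non-increasing and the first two are at most $h$, so the claim follows.
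\end{proof}

The next lemma discards the congruences of $W$ that are active only below a given level.

\begin{lemma}\label{lem:level}
Let $W$ be a variety of depth at most $m$ in $\ell$ variables, and let $s\ge0$ be an integer. There is a variety $W_s$ of depth at most $m$ such that $\vp^{\ell!\,s}W_s\subseteq W$ and $\rho_{W_s}(t)\le2^\ell\rho_W(s+t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
To define $W_s$, replace each form $\beta$ defining $W$ by $\vp^{|I|!\,s}\beta$, where $I$ is its support. Let $x\in W_s$ and $J\subseteq[\ell]$. The point $x^J$ with coordinates $\vp^{|J|!\,s}x_j$ for $j\in J$, and $0$ elsewhere, lies in $W$. Taking $J=[\ell]$ gives the inclusion.

Now let $i\notin J$, and consider the rows of the matrix of $W_s$ at $x$ in direction $i$ that come from forms with support $J\cup\{i\}$. Since $(|J|+1)!-|J|\cdot|J|!=|J|!$, they are rows of $\vp^{|J|!\,s}B_i(x^J)$, where $B_i$ is the matrix of $W$. As $|J|!\ge1$, summing over $J$ gives the bound on the profile.
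\end{proof}

We now eliminate one variable from a variety. The number of terms removed is governed by the width, and the error by the size.

\begin{lemma}\label{lem:elim}
Let $0\le\ell\le k-2$, let $n\ge1$ be an integer, and suppose that $q\ge k(n+1)$. Let $V\subseteq X_{[\ell+1]}$ be a variety of depth at most $m$, width at most $\rho$ and size at most $h$. Let $\alpha$ be a $k$-linear form of depth at most $m$ with $\ind\alpha(v,\cdot)\le b$ for all $v\in V$.

Then there are a variety $V'\subseteq X_{[\ell]}$ of depth at most $m$ with $\rho_{V'}\le2^k\rho_V$, and a form $\alpha^\flat$, such that $\alpha-\alpha^\flat$ is a sum of at most $2^k\rho$ terms, each of weight at most $km$, and
\[\ind\alpha^\flat(x,\cdot)\le k2^k\big(h/n+(n+1)b\big)\qquad\text{for all }x\in V'.\]
\end{lemma}

\begin{proof}
Write $y=x_{\ell+1}$, $d=d_{\ell+1}$, $B=B_{\ell+1}$ and $z=(x_{\ell+2},\dots,x_k)$. Let $U$ be the slice of $V$ at $y=0$, so that $V=\{(x,y):x\in U,\ y\in\mathcal N(B(x))\}$. Choose $a\in U$ to maximize $L=\len B(a)\le h$, and put $V'=U^a$. Take a submatrix $A$ of size $g\le\rho$ with $|\det A(a)|=q^L$, and define $Q$, $P$ and $\alpha^\flat$ as in~\eqref{eq:taylor}.

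The rows of $Q(a)$ generate a sublattice of $\mathcal R(B(a))$ of volume $q^L$, hence the whole of it. This lattice contains $\OO^d$, so $Q(a)^{-1}$ and its block $A(a)^{-1}$ are integral. Expanding $A(a+ux)^{-1}$ as a geometric series, we find that each $D_{J,i}$ has depth at most $(\ell+1)m$. Thus~\eqref{eq:taylor} expresses $\alpha-\alpha^\flat$ as a sum of $2^\ell g$ terms of weight at most $(\ell+2)m\le km$.

Fix $x\in V'$, and fix a set $\Omega$ as in Lemma~\ref{lem:toep}. We write $[t^i]$ for the coefficient of $t^i$. For $S\subseteq[\ell]$, put $x^S(t)=a+(t1_S)x$. This point lies in $U$ for all $t\in\OO$. By inclusion and exclusion,
\begin{equation}\label{eq:lines}
\alpha^\flat(x,y,z)=\sum_{S\subseteq[\ell]}(-1)^{\ell-|S|}\,[t^\ell]\,\alpha\big(x^S(t),P(x^S(t))y,z\big).
\end{equation}
Fix $S$, and abbreviate $B(x^S(t))$, $Q(x^S(t))$, $P(x^S(t))$ to $B(t)$, $Q(t)$, $P(t)$. Consider
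\[\mathcal E=\Big\{\Big(\sum_{\xi\in\Omega}\xi^iv_\xi\Big)_{0\le i\le\ell}\ :\ v_\xi\in\mathcal N(B(\xi))\text{ for all }\xi\in\Omega\Big\}.\]
Since $|\Omega|>\ell$, this is a lattice of full rank in $(\K^d)^{\ell+1}$. Pair a polynomial row vector $\lambda(t)=\sum_{i\le\ell}\lambda_it^i$ with $(w_i)$ by $\sum_i\lambda_iw_i$. The dual lattice $\mathcal E^*$ then consists of those $\lambda$ for which $\lambda(\xi)\in\mathcal R(B(\xi))$ for all $\xi\in\Omega$.

Let $\Lambda(t)$ be a matrix whose rows generate $\mathcal E^*$. Then $\len\Lambda(\xi)\le\len B(\xi)\le L$ on $\Omega$, so $\len\Lambda^\sharp\le(\ell+1)L+\ell L/n$ by Lemma~\ref{lem:toep}. The rows of $Q(t)$ belong to $\mathcal E^*$. Hence the lattice $\mathcal R(\Lambda^\sharp)(Q^\sharp)^{-1}$ contains all integral vectors, and it therefore contains $\mathcal R((\Lambda Q^{-1})^\sharp)$. As $|\det Q^\sharp|=q^{(\ell+1)L}$, comparing volumes gives $\len(\Lambda Q^{-1})^\sharp\le\ell L/n$. Apart from zero columns, $[t^\ell](\Lambda P)$ is a submatrix of $(\Lambda Q^{-1})^\sharp$. So the module $M_S=\mathcal N([t^\ell](\Lambda P))$ has index at most $q^{\ell h/n}$ in $\OO^d$.

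Let $y\in M_S$, and put $w_i=[t^{\ell-i}]P(t)y$. The pairing of $(w_i)$ with any $\lambda\in\mathcal E^*$ is $[t^\ell](\lambda P)y\in\OO$. Hence $(w_i)\in\mathcal E$, say $w_i=\sum_\xi\xi^iv_\xi$ with $v_\xi\in\mathcal N(B(\xi))$. Writing $\alpha(x^S(t),y,z)=\sum_{i\le\ell}t^i\alpha_i(y,z)$, we get
\[[t^\ell]\,\alpha\big(x^S(t),P(t)y,z\big)=\sum_{i\le\ell}\alpha_i(w_i,z)=\sum_{\xi\in\Omega}\alpha\big(x^S(\xi),v_\xi,z\big).\]
All the points $(x^S(\xi),v_\xi)$ lie in $V$. By~\eqref{eq:lines}, we have $\ind\alpha^\flat(x,y,\cdot)\le2^\ell|\Omega|b$ for every $y\in\bigcap_SM_S$. This intersection has index at most $q^{2^\ell\ell h/n}$, and $|\Omega|\le k(n+1)$, so the lemma follows.
\end{proof}

\begin{proposition}\label{prop:one}
Let $\alpha$ have depth at most $m$, and let $\arank\alpha\le r$. There is a non-increasing sequence $\rho(0),\rho(1),\dots$ of non-negative integers, with sum $O(r)$, such that the following hold for every integer $s\ge0$.
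\begin{enumerate}[(i)]
\item The form $\vp^{k!\,s}\alpha(x,\cdot)$ is integral for all $x$ in some variety of width at most $\rho(s)$.
\item If $\eta>0$ and $q\ge q_0(k,\eta)$, then $\vp^{k!\,s}\alpha=\tau+\alpha'$, where $\arank\alpha'\le\eta r$ and $\tau$ is a sum of $O(\rho(s))$ terms, each of weight $O(m)$.
\end{enumerate}
The implied constants do not depend on $\eta$.
\end{proposition}

\begin{proof}
If $\alpha$ is integral, take $\rho=0$. Otherwise $r\ge c_k$ by Lemma~\ref{lem:ar}(b). Proposition~\ref{prop:reg} then gives a variety $W\subseteq X_{[k-1]}$, of depth at most $m$ and size $O(r)$, on which $\alpha(x,\cdot)$ is integral. Put $\rho=2^k\rho_W$. Since $(k-1)\cdot(k-1)!\le k!$, the variety $W_s$ of Lemma~\ref{lem:level} satisfies (i). It has size $O(r)$.

For (ii), start with $\vp^{k!\,s}\alpha$ and $W_s$, and apply Lemma~\ref{lem:elim} for $\ell=k-2,\dots,1,0$ in turn, with parameters $n_\ell$. Throughout, depths are $O(m)$, widths are $O(\rho(s))$ and sizes are $O(r)$. The successive values of $b$ satisfy $b_{k-1}=0$ and $b_\ell=O(r/n_\ell+n_\ell b_{\ell+1})$. Choose $n_0$ large in terms of $k$ and $\eta$, then $n_1$ large in terms of these, and so on. This makes $b_0\le\eta r$, and we finish with Lemma~\ref{lem:ar}(a).
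\end{proof}

By iterating the proposition we can remove the part of $\alpha$ that lies above any given level.

\begin{lemma}\label{lem:weak}
Let $q\ge q_1(k)$. Let $\alpha$ have depth at most $m$, let $\arank\alpha\le r$, and let $s\in(0,m]$ be real. Then $\alpha=\tau+\alpha'$, where $\alpha'$ has depth at most $s$ and $\tau$ is a sum of $O(r/s)$ terms of total weight $O(rm/s)$.
\end{lemma}

\begin{proof}
Let $C\ge1$ be such that the weights in Proposition~\ref{prop:one}(ii) are at most $Cm$, and put $\eta=1/(4C)$. Set $\alpha_0=\alpha$ and $s_i=\lfloor s/(2^{i+1}k!)\rfloor$. Use the proposition repeatedly to write
\[\vp^{k!\,s_i}\alpha_i=\tau_i+\alpha_{i+1}.\]
Then $\alpha_i$ has depth at most $C^im$ and $\arank\alpha_i\le\eta^ir$. The form $\tau_i$ is a sum of $O(\eta^ir/(s_i+1))=O((2\eta)^ir/s)$ terms, each of weight at most $C^{i+1}m$.

By Lemma~\ref{lem:ar}(b), some $\alpha_j$ is integral. Unwinding the recursion gives $\alpha=\sum_{i<j}\vp^{-f_i}\tau_i+\vp^{-f}\alpha_j$, where $0\le f_i\le f\le s$. Division by $\vp^{f_i}$ adds at most $m$ to each weight. Since $2C\eta=1/2$, the two bounds follow by summing geometric series.
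\end{proof}

Lemma~\ref{lem:weak} is efficient only when $s$ is comparable to $m$, and it loses a constant factor each time it is used. If we allow ourselves to choose the level, the summability of the profile turns this loss into a gain.

\begin{lemma}\label{lem:gain}
For every $\delta\in(0,1)$ there is $\varepsilon\in(0,\delta)$ such that the following holds when $q\ge q_2(k,\delta)$. Let $\alpha$ have depth at most $m$, where $m\ge1/\varepsilon$, and let $\arank\alpha\le r$. Then for some integer $s\in[\varepsilon m,\delta m]$ we have $\alpha=\tau+\alpha'$, where $\alpha'$ has depth at most $(k!+1)s$ and $\tau$ is a sum of $O(\delta r/s)$ terms of total weight $O(r/\varepsilon)$. The implied constants do not depend on $\delta$.
\end{lemma}

\begin{proof}
Choose $\varepsilon$ so small that $\sum_{\varepsilon m\le s\le\delta m}1/s\ge1/\delta$ whenever $m\ge1/\varepsilon$. Let $\rho$ be given by Proposition~\ref{prop:one}. As $\sum_s\rho(s)=O(r)$, some $s$ in this range has $\rho(s)=O(\delta r/s)$.

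Apply part (ii) of the proposition with this $s$ and with $\eta=\delta$. The remainder has depth $O(m)$ and analytic rank at most $\delta r$. Apply Lemma~\ref{lem:weak} to it with the same $s$. Altogether, $\vp^{k!\,s}\alpha$ is a form of depth at most $s$ plus $O(\delta r/s)$ terms of total weight $O(\delta rm/s)$. It remains to divide by $\vp^{k!\,s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\delta>0$ be a small constant depending only on $k$, and let $\varepsilon$ be given by Lemma~\ref{lem:gain}. Assume for now that $q$ is large enough in terms of $k$. Put $r=\arank\alpha$, and let $\rho$ be the sequence that Proposition~\ref{prop:one} provides for $\alpha$. This sequence stays fixed throughout.

We construct forms $\alpha_i$ and integers $m_i\ge1$, $R_i\ge0$ such that $\alpha_i$ has depth at most $m_i$ and $\alpha-\alpha_i$ is a sum of $R_i$ terms. We start from $\alpha_0=\alpha$ and $R_0=0$. By Proposition~\ref{prop:one}(i) and Lemma~\ref{lem:ar}(c), every integer $t\ge0$ satisfies
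\begin{equation}\label{eq:loc}
\arank(\vp^{k!\,t}\alpha_i)\le km_i(\rho(t)+R_i).
\end{equation}

Suppose that $m_i\ge1/\varepsilon$. Put $t_i=\lfloor\varepsilon m_i\rfloor\ge1$ and $r_i=km_i(\rho(t_i)+R_i)$. Apply Lemma~\ref{lem:gain} to $\vp^{k!\,t_i}\alpha_i$, obtaining an integer $s\in[t_i,\delta m_i]$, and divide the resulting decomposition by $\vp^{k!\,t_i}$. This gives a form $\alpha_{i+1}$ of depth at most $m_{i+1}=(2\cdot k!+1)s$ such that $\alpha_i-\alpha_{i+1}$ is a sum of $O(\delta r_i/s)$ terms of total weight $O(r_i/\varepsilon)$. In particular,
\[m_{i+1}=O(\delta m_i),\qquad m_{i+1}R_{i+1}=O(\delta m_iR_i+\delta r_i).\]
We fix $\delta$ so small that
\begin{equation}\label{eq:rec}
m_{i+1}\le\tfrac12m_i,\qquad m_{i+1}R_{i+1}\le\tfrac12m_iR_i+\tfrac12m_i\rho(t_i).
\end{equation}
The construction stops at the first $j$ with $m_j<1/\varepsilon$.

Since $t_{i+1}\le t_i/2$, the intervals $(t_i/2,t_i]$ with $i<j$ are disjoint. Summing~\eqref{eq:rec} and using the monotonicity of $\rho$, we obtain
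\[\sum_{i\le j}m_iR_i\le\sum_{i<j}m_i\rho(t_i)\le\frac2\varepsilon\sum_{i<j}t_i\rho(t_i)\le\frac4\varepsilon\sum_{s\ge0}\rho(s)=O(r/\varepsilon).\]
Thus $\sum_{i<j}r_i=O(r/\varepsilon)$, and $\alpha-\alpha_j$ has total weight $O(r/\varepsilon^2)$. By~\eqref{eq:loc} with $t=0$, we also have $\arank\alpha_j=O(r/\varepsilon)$. Lemma~\ref{lem:weak} with $s=1/2$ now writes $\alpha_j$ as an integral form plus terms of total weight $O(r/\varepsilon^2)$. As $\varepsilon$ depends only on $k$, the theorem holds whenever $q\ge q_3(k)$.

For general $q$, we may assume that $\alpha$ is not integral. Let $\K'$ be the unramified extension of $\K$ of degree $f$, where $f=O(1)$ and $2^f\ge q_3(k)$. Let $\theta_1=1,\theta_2,\dots,\theta_f$ be an $\OO$-basis of its ring of integers $\OO'$. By Proposition~\ref{prop:reg}, $\alpha(x,\cdot)$ is integral on a variety $W$ over $\OO$ of size $h=O(r)$.

A vector over $\OO'$ has $f$ components over $\OO$. Choose random vectors $x_1,\dots,x_{k-1}$ over $\OO'$ in turn. At step $i$, require every tuple of components of $x_1,\dots,x_i$, padded with zeros, to lie in $W$. This confines each component of $x_i$ to an intersection of $f^{i-1}$ lines of $W$, so it succeeds with probability at least $(q^f)^{-f^{i-1}h}$. If all steps succeed, then $\alpha(x,\cdot)$ is integral. Hence the analytic rank of $\alpha$ over $\K'$ is $O(r)$, and $\alpha$ has a decomposition over $\K'$ of total weight $O(r)$.

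Let $\psi:\K'\to\K$ be the coordinate functional of $\theta_1$, and apply it to the coefficients of this decomposition. If $\beta=\sum_i\theta_i\beta_i$ and $\gamma$ are integral, then
\begin{equation}\label{eq:desc}
\psi(\vp^{-m}\beta\gamma)=\sum_{i=1}^f\vp^{-m}\beta_i\,\psi(\theta_i\gamma)
\end{equation}
is a sum of $f$ terms of weight $m$ over $\K$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\alpha=\sum_p\alpha_p$ according to the splitting $\Q/\Z=\bigoplus_p\Q_p/\Z_p$. By the Chinese remainder theorem, $c=\prod_pc_p$, where $c_p=\bias\alpha_p$. Lift the coefficients of $\alpha_p$ to $\Q_p$. The resulting form has analytic rank $\log_pc_p^{-1}$. By Theorem~\ref{thm:local}, $\alpha_p=\sum_ip^{-m_i}\beta_i\gamma_i$ modulo $\Z_p$, with $\prod_ip^{m_i}\le c_p^{-C}$. Reduce $\beta_i$ and $\gamma_i$ modulo $p^{m_i}$, and sum over $p$.
\end{proof}

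\begin{proof}[Proof of Corollary~\ref{cor:bil}]
Let $G_3=\operatorname{Hom}(H,\Q/\Z)$. The map $\alpha(x,y,\chi)=\chi(\Phi(x,y))$ has bias $c$. Pull it back along surjections $\Z^{d_i}\to G_i$ and apply Theorem~\ref{thm:main}. Each summand has a factor that depends on one variable only. Let $U_i\le G_i$ be the image of the common kernel of those factors that depend on the $i$th variable. Then $[G_i:U_i]\le c^{-C}$, and $\alpha$ vanishes on $U_1\times U_2\times U_3$. So $\Phi(U_1\times U_2)$ lies in the annihilator of $U_3$, which has order at most $c^{-C}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
The $k$-fold difference $\alpha(h_1,\dots,h_k)$ of $P$ is multilinear, and Weyl differencing gives $\bias\alpha\ge c^{2^k}$. The polynomial $k!\,P(x)-\alpha(x,\dots,x)$ has degree less than $k$. Apply Theorem~\ref{thm:main} to $\alpha$, lift the factors to integer forms and restrict to the diagonal. For the last assertion, multiply by an inverse of $k!$ modulo $N$.
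\end{proof}

\section{Proof of Theorem~\ref{thm:groups}}

The moduli in Theorem~\ref{thm:main} may exceed the orders of the elements of the $G_i$. To correct this, we show how to clear the denominators from a decomposition of an integral form. When $q$ is large compared with the number of equations, elimination can be carried out with no error and with integral factors.

\begin{lemma}\label{lem:exact}
For each $j\ge0$ there is a constant $C_j$ with the following property. Let $Z\subseteq X_{[j]}$ be the common zero set of at most $\rho$ forms with non-empty supports in $[j]$, where $\rho\ge1$ and $q>C_j\rho$. Then there is a set $\Gamma^*$ of at most $C_j\rho$ integral forms, with non-empty supports in $[j]$, such that every form $\alpha(x_{[j]},z)$, for any non-empty list $z$ of further variables, can be written as
\[\alpha=T\alpha+\sum_{\beta\in\Gamma^*}\beta\cdot T_\beta\alpha.\]
Here $T_\beta\alpha$ is a form in the variables outside the support of $\beta$. The operators $T$ and $T_\beta$ are $\K$-linear, each $T_\beta$ preserves integrality, and $T\alpha$ is integral whenever $\alpha(x,\cdot)$ is integral for all $x\in Z$.
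\end{lemma}

\begin{proof}
For $j=0$, take $T$ to be the identity. Let $j=\ell+1$ and $y=x_j$. Write $Z=\{(x,y):x\in U,\ B(x)y=0\}$, where $U\subseteq X_{[\ell]}$ is the zero set of the forms not involving $y$. Let $g\le\rho$ be the largest rank over $\K$ of a matrix $B(x)$ with $x\in U$. By compactness, we can choose $a\in U$ and a $g\times g$ submatrix $A$ to maximize $|\det A(a)|$. Define $P$, $D_{J,i}$ and $\alpha^\flat$ as in~\eqref{eq:taylor}. Let $U'$ be the set of $x\in X_{[\ell]}$ such that $a+ux\in U$ for all $u\in\OO^\ell$. It is the zero set of at most $2^\ell\rho$ forms.

By interpolation, a polynomial that has degree less than $q$ in each variable and maps $\OO^\ell$ to $\OO$ has integral coefficients. Fix $x\in U'$, and put
\[f(u)=\det A(a+ux)/\det A(a),\qquad\tilde P(u)=f(u)P(a+ux).\]
By Cramer's rule, each non-zero entry of $\tilde P$ is, up to sign, a $g\times g$ minor of $B(a+ux)$ divided by $\det A(a)$. So $f$ and $\tilde P$ have degree at most $\rho$ in each variable and take integral values on $\OO^\ell$. Hence they have integral coefficients. As $f(0)=1$, the series $1/f$ and $P(a+ux)$ have integral coefficients as well. It follows that $D_{J,i}(x_J,\cdot)$ is integral for all $x\in U'$.

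By the maximality of $g$, we have $B(a+ux)\tilde P(u)=0$ whenever $u\in\OO^\ell$ and $f(u)\ne0$, and hence identically. Suppose that $\alpha(v,\cdot)$ is integral for all $v\in Z$. For integral $y$ and $z$, the polynomial $\alpha(a+ux,\tilde P(u)y,z)$ then takes integral values on $\OO^\ell$. It has degree at most $\rho+1$ in each variable, so its coefficients are integral. Dividing by $f$, we conclude that $\alpha^\flat(x,\cdot)$ is integral for all $x\in U'$.

For each $J\subseteq[\ell]$, apply the inductive hypothesis to $\{x_J:(x_J,0)\in U'\}$. This gives a set $\Gamma_J^*$ of $O(\rho)$ forms, and integral forms $\tilde D_{J,i}$, $i\in[g]$, that agree with $D_{J,i}$ wherever all forms in $\Gamma_J^*$ vanish. For an arbitrary $\alpha$, define
\[\tilde\alpha=\alpha-\sum_{J,i}\tilde D_{J,i}(x_J,y)\,\alpha(a_J,x_{[\ell]\setminus J},e_i,z).\]
The map $\alpha\mapsto\tilde\alpha$ is linear and preserves integrality. Let $U''\subseteq U'$ be the set on which all forms in $\bigcup_J\Gamma_J^*$ vanish. Then $\tilde\alpha(x,\cdot)=\alpha^\flat(x,\cdot)$ for $x\in U''$.

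Finally, apply the inductive hypothesis to $U''$, with further variables $(y,z)$, and use it to decompose $\tilde\alpha$. The set of forms that it provides, together with the forms $\tilde D_{J,i}$, is the required $\Gamma^*$.
\end{proof}

\begin{corollary}\label{cor:clear}
An integral $k$-linear form over $\Q_p$ that is a sum of $\rho$ terms of arbitrary weights is also a sum of $O(\rho\log(2+\rho))$ terms of weight zero.
\end{corollary}

\begin{proof}
Let $\alpha$ be the form, and assume that $\rho\ge1$. Pass to an unramified extension of degree $O(\log(2+\rho))$ with $q>C_{k-1}\rho$. Let $Z\subseteq X_{[k-1]}$ be the zero set of the $\rho$ factors not involving $x_k$, and apply Lemma~\ref{lem:exact}. Every scalar multiple of $\alpha$ vanishes on $Z$. So every scalar multiple of $T\alpha$ is integral, which forces $T\alpha=0$. Hence $\alpha$ is a sum of $O(\rho)$ terms of weight zero over the extension. We return to $\Q_p$ using~\eqref{eq:desc}.
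\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The map $\alpha$ splits over the Sylow subgroups, the bias is multiplicative, and both of the claimed bounds are superadditive in $L$. So we may assume that the $G_i$ are $p$-groups. Write them as sums of cyclic groups, and lift the coefficients of $\alpha$ to $\Q_p$. Theorem~\ref{thm:local} gives a decomposition of total weight $w$, where $w\log p=O(L)$. In particular, $p^w\alpha=0$. After replacing $G_i$ by $G_i/p^wG_i$, we may assume that every coordinate has order $p^e$ for some $e\in[w]$, which we call its \textit{level}.

For $e\in[w]$ and $i\in[k]$, form $\alpha_{e,i}$ from $\alpha$ by keeping only the following coordinates and setting all others to zero: those of level greater than $e$ in $x_1,\dots,x_{i-1}$, those of level $e$ in $x_i$, and those of level at least $e$ in $x_{i+1},\dots,x_k$. Then $\alpha=\sum_{e,i}\alpha_{e,i}$, and $\alpha_{e,i}$ has depth at most $e$. Any term of weight $m\le e$ in the retained coordinates is a summand of the form~\eqref{eq:dec} on $G_{[k]}$, with modulus $p^m$.

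Restrict the decomposition of $\alpha$ to the retained coordinates. We keep the terms of weight at most $e$, whose total weight is at most $w$. There are at most $w/e$ other terms. Their sum $\tau$ has depth at most $e$, because $\alpha_{e,i}$ and the terms we kept do. Applying Corollary~\ref{cor:clear} to $p^e\tau$, we rewrite $\tau$ as a sum of terms of weight $e$ in the retained coordinates, with total weight $O(w\log(2+w/e))$.

If $G_i=(\Z/N\Z)^{d_i}$, then only one level occurs, and the total weight is $O(w\log(2+w))$. In general, the total weight is
\[O\Big(\sum_{e=1}^ww\log(2+w/e)\Big)=O(w^2).\]
Multiplying by $\log p$ gives the two bounds.
\end{proof}

\end{document}
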